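# Two commutators and the spectra of unilateral tridiagonal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be a unital $C^*$-algebra of operators with a unique tracial state. Arveson showed that the eigenvalues of the compressions of a self-adjoint element of $\mathcal A$ along a suitable filtration, proper or not, are asymptotically distributed according to the trace. From this he determined the spectrum of an almost periodic tridiagonal operator in terms of its unilateral $n\times n$ sections.

We prove both theorems directly from the definitions. One commutator shows that the eigenvectors of the compressions are, on average, approximate eigenvectors of the operator. A second commutator shows that the algebra occurring in the application has only one trace. We need no extensions, higher moments, polynomial approximation, crossed products, or harmonic analysis of almost periodic sequences. The application is Theorem 3.6.

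## 1. Introduction

Discretizing the Hamiltonian of a particle on the line leads to operators on $\ell^2(\mathbb Z)$ of the form

$$Te_j=e_{j-1}+d_je_j+e_{j+1},\tag{1.1}$$

where $(d_j)$ is a bounded real sequence that is almost periodic and has no period. The spectrum of $T$ is seldom available in closed form. What one can compute is the eigenvalue list $\lambda_1^n<\dots<\lambda_n^n$ of the matrix

$$T_n=\begin{pmatrix}d_1&1&&\\1&d_2&\ddots&\\&\ddots&\ddots&1\\&&1&d_n\end{pmatrix}.\tag{1.2}$$

Arveson [2, Theorem 3.4] proved that

$$\lim_{n\to\infty}\frac1n\sum_{i=1}^nf(\lambda_i^n)=\int f\,d\mu_T,\qquad f\in C_0(\mathbb R).\tag{1.3}$$

Here $\mu_T$ is the distribution of $T$ in the unique tracial state of the $C^*$-algebra generated by the bilateral shift $U$ and the diagonal operator $D=\operatorname{diag}(d_j)$. He also showed that the closed support of $\mu_T$ is the spectrum of $T$. Behind 1.3 stands a general theorem about filtrations [2, Theorem 2.3]. Our purpose is to give a short, self-contained proof of both results.

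In [2] the general theorem is reduced to the proper case [1, Theorem 4.5] by way of an extension by the compact operators. The trace in the application is handled through spectral synthesis and the Connes spectrum. Bédos [4, 5, 6] showed that the extension can be avoided, along with the hypothesis needed to construct it; see also [12, Section 5].

The shortest route known to us follows Bédos, and two pieces of work remain in it. One compares the moments of all orders of an operator with those of its compressions and then approximates by polynomials. One must also show that the algebra has a unique, faithful trace, which is usually done by viewing it as a crossed product over the hull of $(d_j)$; compare [8, Chapter VIII]. The hull and its Haar measure likewise underlie the treatment of $\mu_T$ as a density of states by Avron and Simon [3].

We replace each of these two pieces with a commutator. If $P$ is a finite rank projection and $\xi_i$, $\lambda_i$ are the eigenvectors and eigenvalues of the compression of $A=A^*$, then

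$$\sum_i\|A\xi_i-\lambda_i\xi_i\|^2=\operatorname{Tr}\big(P\,[A,AP]\big).$$

The estimate that produces a trace in the first place also makes the right side small, and uniform continuity of $f$ finishes the general theorem. In the application, we put $G=D-U^kDU^{-k}$ and observe that

$$G^2U^k=[D,GU^k].$$

Averaging this identity over translations forces every trace to vanish on $U^k$ for $k\ne0$.

The theorems are not new, and several ingredients have precedents. Proposition 2.1 is the argument of Arveson and Bédos. The sum of squares above appears in the proof of [1, Theorem 3.8], where it counts spurious eigenvalues. Inequality 2.4 is the device from Korovkin's theorem [9]. For functions with bounded second derivative, Laptev and Safarov [10] obtained a trace estimate of the same kind from Berezin's inequality [7]. The second commutator is an algebraic form of the familiar principle that freeness of an action removes the off-diagonal part of a trace. What we contribute is the way these are combined, and in particular the proof of Proposition 3.2, which does not presuppose even the mean of an almost periodic sequence.

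## 2. Improper filtrations

We use the terminology of [2]. A *filtration* is a sequence $H_1\subseteq H_2\subseteq\cdots$ of nonzero finite dimensional subspaces of a Hilbert space $H$ whose dimensions $m_n$ tend to infinity. It is *improper* when the union is not dense, a distinction that will play no role. With $P_n$ the projection onto $H_n$, the *degree* of $X\in\mathcal B(H)$ is

$$\deg X=\sup_n\operatorname{rank}[P_n,X],\qquad\text{where }[X,Y]=XY-YX.$$

Since $[P_n,\cdot\,]$ is a derivation, the operators of finite degree form a $*$-algebra.

Let $\mathcal A\subseteq\mathcal B(H)$ be a $C^*$-algebra containing $\mathbf 1$. We assume throughout this section that $\{H_n\}$ is an *$\mathcal A$-filtration*, meaning that the finite degree elements of $\mathcal A$ are norm dense in $\mathcal A$. Define states of $\mathcal B(H)$ by

$$\rho_n(X)=\frac1{m_n}\operatorname{Tr}(P_nX).$$

**Proposition 2.1.** *If $X\in\mathcal A$ and $(Y_n)$ is a bounded sequence in $\mathcal B(H)$, then $\rho_n([X,Y_n])\to0$. In particular, every weak$^*$ cluster point of the states $\rho_n|_{\mathcal A}$ is tracial.*

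*Proof.* If $Z$ has finite degree, then

$$|\rho_n([Z,Y_n])|=\frac1{m_n}\big|\operatorname{Tr}([P_n,Z]Y_n)\big|\le\frac{2\deg(Z)\,\|Z\|\,\|Y_n\|}{m_n}\longrightarrow0.$$

Replacing $Z$ by $X$ changes the left side by at most $2\|X-Z\|\,\|Y_n\|$, and $\|X-Z\|$ can be made as small as we please. For the last assertion, take $(Y_n)$ to be a constant sequence in $\mathcal A$. $\square$

**Theorem 2.2.** *Suppose that $\mathcal A$ has a unique tracial state $\tau$. Let $A\in\mathcal A$ be self-adjoint, let $[a,b]$ be the convex hull of $\sigma(A)$, and define the probability measure $\mu_A$ by $\int f\,d\mu_A=\tau(f(A))$. Let $\lambda_1^n,\dots,\lambda_{m_n}^n$ be the eigenvalues of $P_nA|_{H_n}$, repeated according to multiplicity. Then*

$$\lim_{n\to\infty}\frac1{m_n}\sum_{i=1}^{m_n}f(\lambda_i^n)=\int_a^bf\,d\mu_A,\qquad f\in C[a,b].$$

*Proof.* The state space of $\mathcal A$ is compact, and by Proposition 2.1 the only possible cluster point of $\rho_n|_{\mathcal A}$ is $\tau$. Hence $\rho_n(f(A))\to\tau(f(A))$.

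Suppressing the index $n$, choose an orthonormal basis $\{\xi_i\}$ of $H_n$ with $P_nA\xi_i=\lambda_i\xi_i$. Then $\lambda_i=\langle A\xi_i,\xi_i\rangle\in[a,b]$, and

$$\|A\xi_i-\lambda_i\xi_i\|^2=\|A\xi_i\|^2-\lambda_i^2=\big\langle(A^2P_n-AP_nA)\xi_i,\xi_i\big\rangle.$$

Averaging over $i$ and applying Proposition 2.1 with $Y_n=AP_n$ gives

$$\frac1{m_n}\sum_i\|A\xi_i-\lambda_i\xi_i\|^2=\rho_n([A,AP_n])\longrightarrow0.\tag{2.3}$$

Let $\epsilon>0$, and choose $\delta>0$ so that $|f(x)-f(y)|\le\epsilon$ whenever $|x-y|\le\delta$. With $C=2\|f\|_\infty/\delta^2$ we have

$$|f(x)-f(y)|\le\epsilon+C(x-y)^2,\qquad x,y\in[a,b].\tag{2.4}$$

Put $y=\lambda_i$ and integrate in $x$ against the spectral measure of $A$ in the unit vector $\xi_i$. This yields

$$\big|\langle f(A)\xi_i,\xi_i\rangle-f(\lambda_i)\big|\le\epsilon+C\|A\xi_i-\lambda_i\xi_i\|^2.$$

Averaging over $i$ once more and using 2.3, we obtain

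$$\limsup_{n\to\infty}\Big|\rho_n(f(A))-\frac1{m_n}\sum_if(\lambda_i^n)\Big|\le\epsilon.$$

Since $\epsilon$ is arbitrary, the theorem follows. $\square$

*Remark.* Theorem 2.3 of [2] makes the further assumption that an element of $\mathcal A$ is compact whenever its restriction to $\overline{\bigcup_nH_n}$ is compact. As in the work of Bédos, that assumption is not needed here. Thus Theorem 2.2 contains both that result and [1, Theorem 4.5].

## 3. Applications

Now let $H=\ell^2(\mathbb Z)$, and let $d=(d_j)$ be a bounded real sequence which is not periodic. We assume that $d$ is *almost periodic*, that is, its translates form a totally bounded subset of $\ell^\infty(\mathbb Z)$. Put

$$Ue_j=e_{j+1},\qquad De_j=d_je_j,$$

and let $\mathcal A$ be the $C^*$-algebra generated by $U$ and $D$. It contains the operator $T=U^*+D+U$ of 1.1.

Let $H_n$ be the span of $e_1,\dots,e_n$. Then $\deg D=0$ and $\deg U=2$, so $\{H_n\}$ is an $\mathcal A$-filtration. The number $\rho_n(X)$ is the average of the diagonal entries of $X$ in positions $1,\dots,n$.

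The automorphism $\alpha(X)=U^{-1}XU$ translates these entries:

$$\langle\alpha^k(X)e_j,e_j\rangle=\langle Xe_{j+k},e_{j+k}\rangle.\tag{3.1}$$

Note that *the orbit $\{\alpha^k(X):k\in\mathbb Z\}$ of every $X\in\mathcal A$ is totally bounded in norm*. Indeed, this holds for $U$ and for $D$. Because $\alpha$ is an isometric $*$-automorphism, it passes to sums, products, adjoints and norm limits.

Finally, write $\mathcal D$ for the algebra of diagonal operators in $\mathcal A$. The operators $FU^k$, with $F\in\mathcal D$ and $k\in\mathbb Z$, span a $*$-algebra containing $U$ and $D$. Their span is therefore dense in $\mathcal A$.

**Proposition 3.2.** *The algebra $\mathcal A$ has exactly one tracial state, and that state is faithful.*

*Proof.* Since $\mathcal A$ is separable, some subsequence of $(\rho_n)$ converges pointwise on $\mathcal A$ to a state $\tau$. By Proposition 2.1, $\tau$ is tracial, and hence $\tau\circ\alpha=\tau$.

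We show first that $\tau$ is faithful. Let $X\ge0$ satisfy $\tau(X)=0$, and let $\epsilon>0$. Choose a finite $\epsilon$-net in the orbit of $X$, and let $S$ be the sum of its members. Then

$$\alpha^k(X)\le S+\epsilon\mathbf 1\qquad\text{for every }k.$$

The number $\tau(S)=0$ is a limit of averages of diagonal entries of $S$, so $\langle Se_j,e_j\rangle<\epsilon$ for some $j$. By 3.1, $\langle Xe_{j+k},e_{j+k}\rangle<2\epsilon$ for every $k$. Thus the positive operator $X$ has zero diagonal, and $X=0$.

Next let $F\in\mathcal D$ and put $M_n=\frac1n\sum_{j=1}^n\alpha^j(F)$. By 3.1, $M_n$ is the diagonal operator whose $k$th entry is $\rho_n(\alpha^k(F))$. Hence

$$\|M_n-\tau(F)\mathbf 1\|=\sup_k\big|(\rho_n-\tau)(\alpha^k(F))\big|.\tag{3.3}$$

Pointwise convergence of states is uniform on totally bounded sets, so 3.3 tends to zero along our subsequence.

Let $\rho$ be any tracial state of $\mathcal A$. Since $\alpha^j(F)U^k=\alpha^j(FU^k)$, we have $\rho(FU^k)=\rho(M_nU^k)$ for every $n$. In the limit,

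$$\rho(FU^k)=\tau(F)\,\rho(U^k),\qquad F\in\mathcal D,\ k\in\mathbb Z.\tag{3.4}$$

It remains to determine $\rho(U^k)$ for $k\neq0$. The self-adjoint operator $G=D-U^kDU^{-k}\in\mathcal D$ is nonzero because $k$ is not a period of $d$, so $\tau(G^2)>0$. As $G$ commutes with $D$,

$$G^2U^k=G\,[D,U^k]=[D,GU^k].\tag{3.5}$$

Applying $\rho$ and using 3.4, we find that $\tau(G^2)\rho(U^k)=0$, so $\rho(U^k)=0$. Formula 3.4 now shows that all tracial states agree on the operators $FU^k$, and hence on $\mathcal A$. $\square$

Let $\tau$ be this trace, and define $\mu_T$ by $\int f\,d\mu_T=\tau(f(T))$ for $f\in C_0(\mathbb R)$.

**Theorem 3.6.** *The closed support of $\mu_T$ is $\sigma(T)$. If $\lambda_1^n<\dots<\lambda_n^n$ are the eigenvalues of the matrix 1.2, then*

$$\lim_{n\to\infty}\frac1n\sum_{i=1}^nf(\lambda_i^n)=\int_{-\infty}^{+\infty}f\,d\mu_T,\qquad f\in C_0(\mathbb R).$$

*Proof.* Let $f\in C_0(\mathbb R)$ be nonnegative. Since $\tau$ is faithful, $\int f\,d\mu_T=0$ if and only if $f(T)=0$, that is, if and only if $f$ vanishes on $\sigma(T)$. This identifies the support.

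The matrix 1.2 represents $P_nT|_{H_n}$, and its eigenvalues are simple because an eigenvector is determined by its first coordinate. The limit formula is now Theorem 2.2, which applies by Proposition 3.2. $\square$

*Remarks.* The two supplementary facts recorded in [2] can also be recovered quickly, although neither was needed above.

The first concerns eigenvalues in spectral gaps. For $A=T$, the sum in 2.3 is exactly $\operatorname{Tr}(P_nT^2)-\operatorname{Tr}(T_n^2)=2$. Since $\operatorname{dist}(\lambda,\sigma(T))\le\|T\xi-\lambda\xi\|$ for every unit vector $\xi$, we get

$$\sum_{i=1}^n\operatorname{dist}(\lambda_i^n,\sigma(T))^2\le2.$$

So for every $n$, at most $2/\delta^2$ eigenvalues of $T_n$ lie at distance $\delta$ or more from the spectrum.

The second is that $\mathcal A$ is simple. This follows from Proposition 3.2 by an argument of the type used in [5, 11]. The states that annihilate a given proper closed ideal form a nonempty compact convex set. By the Markov–Kakutani theorem, commuting continuous affine self-maps of such a set have a common fixed point. Apply this first to conjugation by the unitaries of $\mathcal D$, and then to conjugation by $U$ on the resulting fixed set, which $U$ preserves because it normalizes $\mathcal D$. We obtain a state that annihilates the ideal and is invariant under a group of unitaries generating $\mathcal A$. That state is tracial, so it equals $\tau$, and the ideal is zero because $\tau$ is faithful.
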